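\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\g}{\mathrm g}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pt}{/\!\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

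\title{Pinched curvature and odd Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a vanishing theorem for Betti numbers that detects the parity of the degree and allows an arbitrary pinching constant. For all $\delta>0$ and $p\in\N$ there is $\varepsilon>0$, independent of the dimension $n$, such that a closed $\delta$-pinched manifold has no real cohomology in odd degrees up to $p$, provided that the sum of the $n$ largest eigenvalues of its curvature operator is, on average, at most $\varepsilon\scal$. In the same range, the cup product has no zero divisors. The Weitzenb\"ock curvature term is allowed to be indefinite; in place of its positivity, we use a cluster expansion of the heat semigroup on forms.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Bochner, closed manifolds with positive Ricci curvature have $b_1=0$. The reason is that the Hodge Laplacian decomposes as
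\begin{equation}\label{eq:W}
\Delta=\nabla^*\nabla+K(R),
\end{equation}
with $K(R)=\Ric$ on $1$-forms. In higher degrees, $K(R)$ involves the entire curvature operator $R$, and its positivity is far more restrictive. Manifolds that are \emph{$\delta$-pinched}, that is, $\delta\leq\sec\leq1$, are well understood for $\delta$ down to slightly below $\frac14$, see \cite{AM,BS,PT}. For small $\delta$, however, we are not aware of any vanishing theorem for $b_q$, $2\leq q\leq n-2$, that makes use of the pinching and does not assume symmetries.

In this paper, we give such a theorem for every $\delta>0$, under one additional linear inequality on the eigenvalues of $R$. It shows that, in low degrees, these manifolds share two features of spheres and projective spaces: their real cohomology is concentrated in \emph{even degrees}, and it has \emph{no zero divisors}.

\subsection{Curvature conditions}
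Throughout, $(M^n,\g)$ is a closed connected Riemannian manifold, $n\geq3$. Of the $\delta$-pinching condition, we only use the consequences
\begin{equation}\label{eq:pinch}
|\sec|\leq1\quad\text{and}\quad\Ric\succeq\delta(n-1).
\end{equation}
Following Bettiol and Goodman \cite{BG}, let $\Sigma(r,R)$ be the sum of the $r$ smallest eigenvalues of $R\colon\wedge^2TM\to\wedge^2TM$, so that $-\Sigma(n,-R)$ is the sum of the $n$ largest ones. Our second condition is the integral inequality
\begin{equation}\label{eq:eps}
\int_M-\Sigma(n,-R)\;\leq\;\varepsilon\int_M\scal.
\end{equation}
For scale, \eqref{eq:pinch} by itself implies \eqref{eq:eps} with $\varepsilon=2/\delta$, see Lemma~\ref{lem:bounds}, while $S^n$, $\C P^m$, and $\mathbb HP^k$ satisfy it with $\varepsilon=7/n$. We require $\varepsilon$ to be small, but \emph{independent of $n$}. Thus, \eqref{eq:eps} only asks that $R$ does not attain the extreme behavior permitted by \eqref{eq:pinch}, which is to have on the order of $n$ eigenvalues of order $n$.

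Condition \eqref{eq:eps} holds if $\tr R^2\leq\varepsilon^2\scal^2/n$, which allows $\tr R^2/\scal^2$ to exceed its value on $S^n$ by a factor of order $n$. It also follows, with $\varepsilon=\frac1{4\ell}$, from the condition $C_\ell(R)>0$, $\ell\geq2$, used in \cite{BG} to annihilate twisted $\hat A$ genera.

\subsection{Odd Betti numbers}
The central result of the paper is:

\begin{mainthm}\label{thm:A}
For all $\delta>0$ and $p\in\N$, there is $\varepsilon=\varepsilon(\delta,p)>0$ such that if $(M^n,\g)$ satisfies \eqref{eq:pinch} and \eqref{eq:eps}, then
\[
b_q(M)=0\quad\text{for all odd }q\leq p.
\]
Moreover, $\Delta\succeq\frac12\delta(n-1)$ on forms of these degrees.
\end{mainthm}

The closest earlier results are the vanishing theorems of Petersen--Wink \cite{PW} and Wink \cite{Wink}, which assume $\Sigma(r,R)>0$, and those of Li--Matinpour--Petersen \cite{LMP1,LMP2}, which compare sectional or intermediate Ricci curvatures with $\scal$. All of them establish $K(R)\succ0$ pointwise. The heat equation method of Elworthy--Rosenberg \cite{ER} relaxes this to positivity of the lowest eigenvalue of $K(R)$ in an averaged sense. By contrast, for every $\delta<\frac14$, our hypotheses allow curvature tensors for which $K(R)$ has negative eigenvalues of order $n$ on odd forms, see Example~\ref{ex:indefinite}.

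In positive sectional curvature, odd Betti numbers have been studied mainly under torus symmetry, in connection with Hopf's conjecture on the Euler characteristic, see \cite{Kennard,KWW}. After the work of Brendle--Hung \cite{BH}, positively curved metrics were recently found on $S^3\times S^3$ and on further products of odd spheres \cite{GFL,LP}. Hence, pinching with a small constant does not force $b_3=0$ in low dimensions. This is consistent with Theorem~\ref{thm:A}, since \eqref{eq:eps} implies $n>1/\varepsilon$.

\subsection{Cup products}
The spectral gap in Theorem~\ref{thm:A} also constrains the even part of the cohomology.

\begin{mainthm}\label{thm:B}
For all $\delta>0$ and $p\in\N$, there is $\varepsilon=\varepsilon(\delta,p)>0$ such that if $(M^n,\g)$ satisfies \eqref{eq:pinch} and \eqref{eq:eps}, then $x\smile y\neq0$ for all nonzero $x\in H^q(M,\C)$ and $y\in H^{q'}(M,\C)$ with $q+q'\leq p$.
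\end{mainthm}

For instance, $b_2\neq0$ implies $b_{2j}\neq0$ for all $2j\leq p$. If $p\geq8$, then $M$ is not homotopy equivalent to $S^2\times S^{n-2}$, to $S^3\times S^{n-3}$, or to a connected sum of two complex or quaternionic projective spaces, although all of these admit $\sec\geq0$. See Corollary~\ref{cor:maps} for a more general statement.

\subsection{Bounds independent of the dimension}
Gromov's estimate \cite{Gromov} on Betti numbers grows with $n$. In each fixed degree, this dependence disappears if the largest eigenvalues of $R$ have the same order of magnitude as on projective spaces.

\begin{mainthm}\label{thm:C}
For all $\delta,\kappa>0$ and $p\in\N$, there are $b,n_0\in\N$ with the following property. If $(M^n,\g)$ satisfies \eqref{eq:pinch}, and $-\Sigma(n,-R)\leq\frac\kappa n\scal$ at all points, then
\begin{enumerate}[\rm (i)]
\item $b_q(M)\leq b$ for all $q\leq p$;
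\item if $n\geq n_0$, then the conclusions of Theorems~\ref{thm:A} and \ref{thm:B} hold, and $\pi_3(M)$ is finite.
\end{enumerate}
\end{mainthm}

These results have two limitations. First, we do not know whether \eqref{eq:eps} can be replaced with the assumption that $n$ is large in terms of $\delta$ and $p$. Second, $p$ is fixed as $n$ grows, so we draw no conclusion about the Euler characteristic or Pontryagin numbers. Under \eqref{eq:pinch}, some restriction on the degree is necessary, see Example~\ref{ex:products}.

\subsection{Key ideas and organization}
We regard the $q$ slots of a $q$-form as particles. In \eqref{eq:W}, each particle has the positive energy $\Ric$, and each pair of particles interacts through $-2R$. Large eigenvalues of $R$ may bind two particles, as happens for the K\"ahler form of $\C P^m$. We show that such a pair is so strongly entangled that it hardly interacts with a third particle (Lemma~\ref{lem:mono}). Consequently, $e^{-t\Delta}$ is approximated by a sum over the ways of matching the slots in pairs (Proposition~\ref{prop:cluster}). If $q$ is odd, then some slot is always left over, and its Ricci curvature causes exponential decay.

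The main difficulty is that the bound pairs could have negative energy and offset this decay. There is no pointwise reason against it. We exclude it globally in Proposition~\ref{prop:pairs}, using that the Hodge Laplacian \emph{twisted by the leftover slots} is nonnegative.

The comparison of twisted and untwisted Weitzenb\"ock terms was suggested by \cite[Sec.~4]{BG}. Expansions over clusters are classical in $N$-body spectral theory, notably in the HVZ theorem \cite[\S XIII.5]{RS}, and Lemma~\ref{lem:mono} is an elementary instance of the monogamy of entanglement \cite{CKW}. The role of parity is analogous to the energy cost of an unpaired electron in a superconductor \cite{BCS}. In Lemma~\ref{lem:harmonic}, we borrow the integration by parts of De Lellis--Topping \cite{DT}.

Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:algebra} contains the pointwise algebra. Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are proved in Sections~\ref{sec:cluster}, \ref{sec:cup}, and \ref{sec:betti}, respectively. Examples are discussed in Section~\ref{sec:ex}.

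\section{Preliminaries}\label{sec:prelim}

We identify $T=T_xM$ with its dual, and view $q$-forms as skew-symmetric elements of $T^{\otimes q}$. The Euclidean (Hilbert--Schmidt) norm is $|\cdot|$ and the operator norm is $\|\cdot\|$. Integrals and the norms $\|\cdot\|_r$ of $L^r$ refer to the volume measure normalized to have mass one.

A \emph{pair} is a two-element subset $e$ of the set of slots $\{1,\dots,q\}$. Two pairs \emph{overlap} if they have exactly one slot in common. A \emph{matching} is a set of disjoint pairs, possibly empty, and it is \emph{perfect} if it covers all slots. Given an endomorphism $B$ of $T\otimes T$, we write $B_e$ for its action on the slots in $e$. Similarly, $\Ric_i$ acts on slot $i$.

\subsection{Weitzenb\"ock formulae}
Write $R(x,y,z,w)=\langle R(x\wedge y),z\wedge w\rangle$, and define self-adjoint endomorphisms $R$ and $\widehat R$ of $T\otimes T$ by
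\[
\langle R(x\otimes y),z\otimes w\rangle=\tfrac12R(x,y,z,w),\qquad
\langle\widehat R(x\otimes y),z\otimes w\rangle=R(x,z,y,w).
\]
Both commute with the exchange of the two slots. The first is the curvature operator, extended by zero on $\Sym^2T$. By the Bianchi identity, $\widehat R=R$ on $\wedge^2T$.

Let $\{\Xi_\alpha\}\subset\wedge^2T\cong\mathfrak{so}(T)$ be an orthonormal eigenbasis of the curvature operator, with eigenvalues $\nu_\alpha$. Then $\Ric=-\sum\nu_\alpha\Xi_\alpha^2$ and $\widehat R=\sum\nu_\alpha\Xi_\alpha\otimes\Xi_\alpha$. On $k$-forms with values in $TM^{\otimes(q-k)}$, the curvature term in the Weitzenb\"ock formula \cite[\S1]{EL} is $-\sum_\alpha\nu_\alpha\sum_{i\leq k}\sum_{j\leq q}(\Xi_\alpha)_i(\Xi_\alpha)_j$. Hence, the nonnegative operator $\dd^\nabla(\dd^\nabla)^*+(\dd^\nabla)^*\dd^\nabla$ is the restriction to these forms of
\begin{equation}\label{eq:twisted}
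\Delta_{k,q}=\nabla^*\nabla+\sum_{i\leq k}\Ric_i-2\sum_{i<j\leq k}\widehat R_{\{i,j\}}-\sum_{i\leq k<j}\widehat R_{\{i,j\}}.
\end{equation}
In particular, the Hodge Laplacian on $q$-forms is the restriction of
\begin{equation}\label{eq:H}
H=\nabla^*\nabla+\sum_i\Ric_i-2\sum_eR_e.
\end{equation}
Both \eqref{eq:twisted} and \eqref{eq:H} are defined on all sections of $TM^{\otimes q}$.

\subsection{Heat semigroups}
Let $P_t=e^{-t\nabla^*\nabla}$ on functions, let $X_t$ be the corresponding Brownian motion, and let $\pt_t$ be stochastic parallel transport along it. If $Q$ is a smooth self-adjoint endomorphism of $TM^{\otimes q}$, the Feynman--Kac formula \cite{DrTh} states that
\begin{equation}\label{eq:FK}
\big(e^{-t(\nabla^*\nabla+Q)}\psi\big)(x)=\E_x\big[W(t)\,\pt_t^{-1}\psi(X_t)\big].
\end{equation}
Here, the \emph{propagator} $W$ of $Q$ solves, along each path, the ordinary differential equation $W'(s)=-W(s)Q(s)$, $W(0)=\operatorname{Id}$, where $Q(s)=\pt_s^{-1}Q(X_s)\pt_s$. For any bounded path-dependent endomorphism $W$ of $T_xM^{\otimes q}$, we denote by $\E[W]$ the operator $\psi\mapsto\E_x[W\pt_t^{-1}\psi(X_t)]$.

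If $\Ric\succeq1$, then $P_t$ is hypercontractive by Bakry--\'Emery \cite{BE}; namely, $\|P_tu\|_{r'}\leq\|u\|_r$ whenever $1<r\leq r'$ and $r'-1\leq e^{2t}(r-1)$. If, in addition, $L=\nabla^*\nabla+Q$ with $Q\succeq-a$, then \eqref{eq:FK} gives $|e^{-L}\psi|\leq e^aP_1|\psi|$, so
\begin{equation}\label{eq:hyper}
\|e^{-L}\psi\|_8\leq e^a\|\psi\|_2\quad\text{and}\quad\|e^{-L}\psi\|_2\leq e^a\|\psi\|_{4/3}.
\end{equation}
In particular,
\begin{equation}\label{eq:L8}
L\psi=\lambda\psi,\ \ \lambda\leq1\quad\Longrightarrow\quad\|\psi\|_8\leq e^{a+1}\|\psi\|_2.
\end{equation}

\section{Entangled pairs}\label{sec:algebra}

\subsection{Monogamy}
The following seminorms are small if the tensors involved have very high rank in a given pair of slots.

\begin{definition}
Let $B$ be an endomorphism of $T\otimes T$, and let $A_\alpha$ be the images under $B$ of an orthonormal basis, viewed as $n\times n$ matrices. Set
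\[
[B]^2=\max\Big\{\Big\|\sum_\alpha A_\alpha A_\alpha^{\mathsf T}\Big\|,\ \Big\|\sum_\alpha A_\alpha^{\mathsf T}A_\alpha\Big\|\Big\}.
\]
Given a pair $e$ and $\psi\in T^{\otimes q}$, set
\[
|\psi|_e=\inf\Big\{\sum_j[B^j]\,|\chi^j|\ :\ \psi=\sum_jB^j_e\,\chi^j\Big\},
\]
where the sums are finite. Given a set of slots $I$, let $N_I(\psi)$ be the operator norm of $\psi$ as a linear map $T^{\otimes I}\to T^{\otimes I^c}$.
\end{definition}

Equivalently, $[B]$ is the largest Hilbert--Schmidt norm of $B$ followed by contraction of one slot with a unit vector. Thus, $[\,\cdot\,]$ and $|\cdot|_e$ are $\mathsf O(n)$-invariant seminorms, and
\begin{equation}\label{eq:ideal}
[BG]\leq[B]\,\|G\|,\qquad[(w\otimes w)B]\leq[B]\quad\text{if }\|w\|\leq1.
\end{equation}

\begin{lemma}\label{lem:mono}
If the pairs $e$ and $f$ overlap, then
\begin{enumerate}[\rm (i)]
\item $\|B_f^*B'_e\|\leq[B]\,[B']$;
\item $|B_f^*\psi|\leq[B]\,|\psi|_e$ and $|\langle\psi,\psi'\rangle|\leq|\psi|_e\,|\psi'|_f$.
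\end{enumerate}
Moreover, if $I$ contains exactly one slot of $e$, then
\begin{enumerate}[\rm (i)]
\setcounter{enumi}{2}
\item $N_I(\psi)\leq|\psi|_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume $q=3$, $f=\{1,2\}$, and $e=\{2,3\}$. Given $u,v\in T^{\otimes3}$, we have $B_fu=\sum_\alpha A_\alpha\otimes u_\alpha$ and $B'_ev=\sum_\beta v_\beta\otimes A'_\beta$, for vectors with $\sum|u_\alpha|^2=|u|^2$ and $\sum|v_\beta|^2=|v|^2$. By the Cauchy--Schwarz inequality,
\begin{align*}
\langle B_fu,B'_ev\rangle=\sum_{\alpha,\beta}\langle A_\alpha^{\mathsf T}v_\beta,A'_\beta u_\alpha\rangle
&\leq\Big(\sum_{\alpha,\beta}|A_\alpha^{\mathsf T}v_\beta|^2\Big)^{\frac12}\Big(\sum_{\alpha,\beta}|A'_\beta u_\alpha|^2\Big)^{\frac12}\\
&\leq[B]\,|v|\,[B']\,|u|.
\end{align*}
This proves (i), and (ii) follows from it and the definition of $|\cdot|_e$.

For (iii), it suffices to consider $\psi=B_e\chi=\sum_\alpha A_\alpha\otimes\chi_\alpha$, where $I$ contains the first slot of $e$. View $u\in T^{\otimes I}$ and $v\in T^{\otimes I^c}$ as matrices whose rows are indexed by the respective slot of $e$. Then
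\[
\langle\psi,u\otimes v\rangle=\sum_\alpha\langle\chi_\alpha,u^{\mathsf T}A_\alpha v\rangle\leq|\chi|\,|v|\Big(\sum_\alpha|u^{\mathsf T}A_\alpha|^2\Big)^{\frac12}\leq[B]\,|\chi|\,|u|\,|v|.\qedhere
\]
\end{proof}

\subsection{Large eigenvalues of the curvature operator}

\begin{lemma}\label{lem:bounds}
If $|\sec|\leq\frac{3\Lambda}{4n}$, then each of $B=R$ and $B=\widehat R$ satisfies
\[
\|B\|\leq\Lambda,\qquad[B]\leq\Lambda,\qquad[BG]\leq\tfrac{\Lambda}{\sqrt n}\,|G|\quad\text{for all }G\in\operatorname{End}(T\otimes T).
\]
\end{lemma}

\begin{proof}
A symmetric bilinear form has the same norm as its quadratic form. Polarizing $R(x,y,x,y)$ in $x$ and then in $y$, we find that $S(x,y,z,w)=R(x,y,z,w)+R(x,w,z,y)$ is bounded by $2\max|\sec|$ on unit vectors. The Bianchi identity gives $3R(x,y,z,w)=S(x,y,z,w)-S(y,x,z,w)$, so $|R(x,y,z,w)|\leq\Lambda/n$ on unit vectors. Therefore, $\|B(x\otimes y)\|\leq\frac\Lambda n|x||y|$, and summing over a basis of $n^2$ decomposable tensors yields $[B]\leq\Lambda$. By the singular value decomposition, $\|B(A)\|\leq\frac{\Lambda}{\sqrt n}|A|$ for every matrix $A$, which implies the other two estimates.
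\end{proof}

From now until the end of Section~\ref{sec:betti}, we fix $\delta$ and $p$, where $p\geq4$ without loss of generality. We assume \eqref{eq:pinch} and \eqref{eq:eps}, and multiply the metric by $\delta(n-1)$. Thus,
\[
\Ric\succeq1,\qquad|\sec|\leq\tfrac{3\Lambda}{4n},\qquad n\leq\scal\leq\Lambda n,\qquad\text{where }\Lambda=3/\delta\geq3.
\]
Given a parameter $0<\eta\leq\frac1{4p}$, define $a$, $t$, and $\varepsilon$ by
\begin{equation}\label{eq:param}
a=2p^2\Lambda,\qquad e^{at}=\eta^{-1/2},\qquad\varepsilon=\eta^9/\Lambda^5.
\end{equation}
Note that $t\to\infty$ as $\eta\to0$. The constants implicit in $\lesssim$ depend only on $\delta$ and $p$, and $o(1)$ denotes a quantity bounded by a function of $(\delta,p,\eta)$ that tends to zero with $\eta$. Neither depends on $n$ or $M$.

Choose a smooth function $\zeta\colon\R\to[0,1]$ with $\zeta=0$ on $(-\infty,\eta]$ and $\zeta=1$ on $[2\eta,\infty)$. Split $R=V+R^0$ into its \emph{heavy} and \emph{light} parts,
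\[
V=R\,\zeta(R),\qquad R^0=R\,(1-\zeta(R))\preceq2\eta.
\]
These are smooth and self-adjoint, and $\|\cdot\|$ and $[\,\cdot\,]$ are at most $\Lambda$ on both. Let $r(x)$ be the number of eigenvalues of $R$ at $x$ that exceed $\eta$, and set $h=\sqrt{r/n}$. Then $|\zeta(R)|\leq h\sqrt n$.

\begin{lemma}\label{lem:h}
Let $\mu=-\Sigma(n,-R)/n$. Then $h^2\leq\Lambda^2\mu/\eta^3$, and $\|h\|_4\leq\eta$.
\end{lemma}

\begin{proof}
Since $r\eta^2\leq|R|^2\leq n[R]^2$, we have $h^2\leq\Lambda^2/\eta^2$. We claim that $\mu\geq\eta\min\{h^2,1\}$. This is clear if the $n$ largest eigenvalues of the curvature operator are nonnegative. Otherwise, all the remaining ones are negative, so $n\mu\geq\frac12\scal\geq\frac n2$, and the claim holds as well. Thus, $h^2\leq\frac{\Lambda^2}{\eta^2}\min\{h^2,1\}\leq\frac{\Lambda^2\mu}{\eta^3}$ and $h^4\leq\frac{\Lambda^4\mu}{\eta^5}$. Finally, $\int\mu\leq\varepsilon\Lambda$ by \eqref{eq:eps}, so $\int h^4\leq\eta^4$ by \eqref{eq:param}.
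\end{proof}

\section{Cluster expansion and odd forms}\label{sec:cluster}

In this section, $1\leq q\leq p$, and all propagators are evaluated at the time $t$ in \eqref{eq:param}. All potentials that occur are $\succeq-a$, so \eqref{eq:hyper} and \eqref{eq:L8} apply to them.

\subsection{Expansion over matchings}
For a pair $e=\{i,j\}$, consider the potentials
\[
K_e=\Ric_i+\Ric_j-2R_e,\qquad K^0_e=\Ric_i+\Ric_j-2R^0_e\succeq2-4\eta,
\]
and let $W_e$ and $W^0_e$ be their propagators. Given a matching $\pi$, let $Y_\pi$ be the propagator of $\sum_i\Ric_i-2\sum_fR^0_f$, where $i$ and $f$ range over the slots and pairs disjoint from all pairs in $\pi$. If there are $j$ such slots, this potential is $\succeq j(1-2p\eta)\geq0$, so $\|Y_\pi\|\leq1$. Define
\[
D_\pi=\prod_{e\in\pi}(W_e-W^0_e),\qquad U_\pi=\E[D_\pi Y_\pi].
\]
The factors in $D_\pi Y_\pi$ act on disjoint sets of slots, and hence commute.

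\begin{proposition}\label{prop:cluster}
For every section $\psi$ of $TM^{\otimes q}$,
\begin{enumerate}[\rm (i)]
\item $\big\|e^{-tH}\psi-\sum_\pi U_\pi\psi\big\|_2\lesssim e^{-t}\|\psi\|_4$, where the sum is over all matchings;
\item $\big\|\,|U\psi|_e\big\|_2\lesssim e^{-t}\|\psi\|_4$ if $e\in\pi$, and $U$ is either $U_\pi$ or $\E[D_\pi]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z=\int_0^th(X_s)\,\dd s$. By the Markov property, H\"older's inequality, and Lemma~\ref{lem:h},
\[
\big\|\E_x\big[Z\,|\psi(X_t)|\big]\big\|_2\leq\int_0^t\big\|P_s\big(h\,P_{t-s}|\psi|\big)\big\|_2\,\dd s\leq t\eta\,\|\psi\|_4.
\]
Since $at\eta\,e^{at}=at\,e^{-at}\lesssim e^{-t}$, it follows that
\begin{equation}\label{eq:Z}
\big\|\E_x\big[aZe^{at}|\psi(X_t)|\big]\big\|_2\lesssim e^{-t}\|\psi\|_4.
\end{equation}

Fix a path, and let $w(s,s')$ be the propagator of $\Ric$ on $T$ from time $s$ to time $s'\geq s$. It satisfies $\|w(s,s')\|\leq1$. The propagator $W$ of the potential in \eqref{eq:H} is given by the absolutely convergent Dyson series
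\[
W=\sum_{k\geq0}\sum_{B^1,\dots,B^k}2^k\!\!\int\limits_{0<s_1<\dots<s_k<t}\!\!\!w(0,s_1)^{\otimes q}B^1(s_1)\,w(s_1,s_2)^{\otimes q}\cdots B^k(s_k)\,w(s_k,t)^{\otimes q}.
\]
Here, each \emph{letter} $B^i$ of the \emph{word} $B^1,\dots,B^k$ is either a heavy letter $V_e$ or a light letter $R^0_e$, for some pair $e$. There are at most $p^2$ letters.

First, let $B\in\operatorname{End}(T\otimes T)$ be a product of $j$ letters on a single pair, interspersed with contractions of the form $w\otimes w$, and suppose that one of the letters is $V(s)$. Then $B=(w\otimes w)R(s')G$, where $s'$ is the time of the first letter, and $G$ contains the factor $\zeta(R(s))$, so that $|G|\leq h(X_s)\sqrt n\,\Lambda^{j-1}$. The adjoint $B^*$ is a product of the same type. By \eqref{eq:ideal} and Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:string}
[B]\leq h(X_s)\,\Lambda^j\quad\text{and}\quad[B^*]\leq h(X_s)\,\Lambda^j.
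\end{equation}

Call a word \emph{bad} if it has a heavy letter $B^i=V_e$, and another letter whose pair overlaps $e$. Among the latter, choose one, say $B'_f$, whose position is nearest to $i$. Every letter strictly between these two lies on $e$ or on a pair disjoint from $e$. Hence, the portion of the integrand that runs from $B^i$ up to, but not including, $B'_f$ is the product of an operator $B_e$ as in \eqref{eq:string} and an operator on the other slots. Lemma~\ref{lem:mono}~(i) bounds both $\|B'_fB_e\|$ and $\|B_eB'_f\|$ by $h(X_{s_i})\Lambda^{j+1}$. So the integrand of a bad word of length $k$ has norm at most $\Lambda^k\sum_ih(X_{s_i})$, and the total contribution of bad words to $W$ has norm at most
\[
\sum_{k\geq1}(2p^2\Lambda)^k\,\frac{Z\,t^{k-1}}{(k-1)!}=aZe^{at}.
\]

A word is not bad if and only if the pairs carrying heavy letters form a matching $\pi$, and each light letter lies on a pair that is either in $\pi$ or disjoint from all pairs in $\pi$. By inclusion--exclusion over the pairs that carry heavy letters, the words with a given $\pi$ sum to
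\begin{equation}\label{eq:IE}
\sum_{\sigma\subseteq\pi}(-1)^{|\pi\setminus\sigma|}\prod_{e\in\sigma}W_e\prod_{e\in\pi\setminus\sigma}W^0_e\;Y_\pi=D_\pi Y_\pi.
\end{equation}
Together with \eqref{eq:FK} and \eqref{eq:Z}, this proves (i).

The Dyson series of $W_e-W^0_e$ consists of the words on $e$ that have a heavy letter. Thus, $\|W_e-W^0_e\|\leq e^{4\Lambda t}$, and $[W_e-W^0_e]\leq4\Lambda Ze^{4\Lambda t}$ by \eqref{eq:string}. As $|\pi|\leq p/2$, we obtain $|D_\pi\chi|_e\leq aZe^{at}|\chi|$ for all $e\in\pi$ and $\chi\in T^{\otimes q}$. Since $|\cdot|_e$ is a seminorm and $\|Y_\pi\|\leq1$, assertion (ii) follows from Jensen's inequality and \eqref{eq:Z}.
\end{proof}

\subsection{The energy of bound pairs}
Given a matching $\sigma$, let $\mathsf G_\sigma$ be the group of those permutations of the slots covered by $\sigma$ that map pairs in $\sigma$ to pairs in $\sigma$. Let $\mathcal S_\sigma$ be the space of $L^2$ sections $\psi$ of $TM^{\otimes q}$ such that $\tau\psi=\sgn(\tau)\psi$ for all $\tau\in\mathsf G_\sigma$. This space contains the $q$-forms, and it is invariant under
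\[
L_\sigma=\nabla^*\nabla+\sum_{e\in\sigma}K_e.
\]

\begin{proposition}\label{prop:pairs}
For every matching $\sigma$, we have $L_\sigma\succeq-o(1)$ on $\mathcal S_\sigma$.
\end{proposition}

\begin{proof}
We use induction on $|\sigma|$, the case $\sigma=\emptyset$ being clear. We may assume that $\sigma$ covers the slots $1,\dots,k$, that $\eta$ is small, and that the lowest eigenvalue $\lambda$ of $L_\sigma$ on $\mathcal S_\sigma$ is negative. Let $\psi\in\mathcal S_\sigma$ be a corresponding eigensection with $\|\psi\|_2=1$. By \eqref{eq:L8}, $\|\psi\|_4\lesssim1$.

We first show that all pairs of $\psi$ are entangled. By \eqref{eq:FK},
\[
\E[D_\sigma]=\sum_{\sigma'\subseteq\sigma}(-1)^{|\sigma\setminus\sigma'|}\exp\Big(-t\Big(L_{\sigma'}+\sum_{e\in\sigma\setminus\sigma'}K^0_e\Big)\Big).
\]
For $\sigma'\neq\sigma$, the operator $L_{\sigma'}+\sum K^0_e$ preserves $\mathcal S_{\sigma'}\supseteq\mathcal S_\sigma$. By the induction hypothesis, it is $\succeq2-o(1)\geq1$ on that space. Since $e^{t\lambda}\leq1$, the section $\psi'=e^{t\lambda}\,\E[D_\sigma]\psi$ satisfies
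\begin{equation}\label{eq:bound}
\|\psi-\psi'\|_2=o(1)\quad\text{and}\quad\big\|\,|\psi'|_e\big\|_2=o(1)\ \text{ for all }e\in\sigma,
\end{equation}
where the second estimate is Proposition~\ref{prop:cluster}~(ii).

Next, we compare $L_\sigma$ with the operator $\Delta_{k,q}$ in \eqref{eq:twisted}. If $e\in\sigma$, then $\widehat R_e\psi=R_e\psi$, because $\psi$ is skew-symmetric in $e$. Every other pair $f$ that occurs in \eqref{eq:twisted} overlaps a pair in $\sigma$, so $\|\widehat R_f\psi\|_2=o(1)$ by \eqref{eq:bound}, Lemma~\ref{lem:mono}~(ii), and Lemma~\ref{lem:bounds}. Hence,
\begin{equation}\label{eq:quasi}
\|\Delta_{k,q}\psi-\lambda\psi\|_2=o(1).
\end{equation}

Let $\Alt=\frac1{k!}\sum_\tau\sgn(\tau)\tau$ be the orthogonal projection onto tensors that are skew-symmetric in the first $k$ slots. Each $\tau\in\mathsf G_\sigma$ contributes $1/k!$ to $\|\Alt\psi\|_2^2=\int\langle\psi,\Alt\psi\rangle$. If $\tau\notin\mathsf G_\sigma$, then $\tau$ maps some pair in $\sigma$ to a pair that overlaps a pair in $\sigma$. In this case, $\int\langle\psi,\tau\psi\rangle=o(1)$ by \eqref{eq:bound} and Lemma~\ref{lem:mono}~(ii). Therefore,
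\begin{equation}\label{eq:Alt}
\|\Alt\psi\|_2^2\geq\tfrac1{p!}-o(1).
\end{equation}

Finally, $\Delta_{k,q}$ commutes with $\Alt$, and it is nonnegative on the image of $\Alt$, which consists of $k$-forms with values in $TM^{\otimes(q-k)}$. So \eqref{eq:quasi} implies
\[
0\leq\int\langle\Delta_{k,q}\Alt\psi,\Alt\psi\rangle\leq\lambda\,\|\Alt\psi\|_2^2+o(1).
\]
By \eqref{eq:Alt}, we conclude that $\lambda\geq-o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $\varphi$ be a $q$-form, and let $\pi$ be a matching that is not perfect. By \eqref{eq:IE} and \eqref{eq:FK}, $U_\pi$ is a signed sum of operators $e^{-t(L_\sigma+Q)}$ with $\sigma\subseteq\pi$. Here, $Q$ acts only on the slots not covered by $\sigma$, and consists of their Ricci terms and some terms $-2R^0_f$. There is at least one such slot, so $Q\succeq1-2p\eta$. Thus, $L_\sigma+Q$ preserves $\mathcal S_\sigma\ni\varphi$, and it is $\succeq1-o(1)$ on this space by Proposition~\ref{prop:pairs}. Combining this with Proposition~\ref{prop:cluster}~(i), we obtain
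\begin{equation}\label{eq:main}
\Big\|e^{-t\Delta}\varphi-\sum_{\pi\text{ perfect}}U_\pi\varphi\Big\|_2\lesssim e^{-t(1-o(1))}\|\varphi\|_4.
\end{equation}

If $q$ is odd, then there are no perfect matchings. If $\Delta\varphi=\lambda\varphi$ with $\varphi\neq0$ and $\lambda\leq1$, then \eqref{eq:main} and \eqref{eq:L8} give $e^{-t\lambda}\lesssim e^{-t(1-o(1))}$. Since $t\to\infty$ as $\eta\to0$, it follows that $\lambda\geq1-o(1)$. Therefore,
\begin{equation}\label{eq:gap}
\Delta\succeq\tfrac12\quad\text{on forms of odd degree }q\leq p,
\end{equation}
provided that $\eta$ is small in terms of $\delta$ and $p$. Scaling the metric back proves Theorem~\ref{thm:A}, with $\varepsilon$ given by \eqref{eq:param}.\qed

\section{Cup products}\label{sec:cup}

In this section, forms may be complex valued. Set $N(\varphi)=\max_IN_I(\varphi)$, where $I$ ranges over the sets with an \emph{odd} number of slots. Note that $N(\varphi)\leq|\varphi|$.

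\begin{lemma}\label{lem:harmonic}
If $\varphi$ is a harmonic form of even degree $2\leq q\leq p$ with $\|\varphi\|_2=1$, then
\[
\|\varphi\|_8\lesssim1,\qquad\|N(\varphi)\|_4=o(1),\qquad\big\||\varphi|^2-1\big\|_2=o(1).
\]
\end{lemma}

\begin{proof}
By treating real and imaginary parts separately, we may assume that $\varphi$ is real. The first estimate is \eqref{eq:L8}. If $I$ has odd cardinality, then every perfect matching $\pi$ has a pair with exactly one slot in $I$. So $\|N(U_\pi\varphi)\|_2=o(1)$, by Lemma~\ref{lem:mono}~(iii) and Proposition~\ref{prop:cluster}~(ii). Since $e^{-t\Delta}\varphi=\varphi$, it follows from \eqref{eq:main} that $\|N(\varphi)\|_2=o(1)$. Interpolation with $\|N(\varphi)\|_8\lesssim1$ gives the second estimate.

The symmetric tensor $S(v,w)=\langle\iota_v\varphi,\iota_w\varphi\rangle$ satisfies $|S|\leq N(\varphi)|\varphi|$, hence $\|S\|_2=o(1)$. As $\varphi$ is closed and coclosed, $\dd|\varphi|^2=2q\operatorname{div}S$. Let $u$ solve $\Delta u=|\varphi|^2-1$. Since $\Ric\succeq0$, Bochner's formula gives $\|\nabla^2u\|_2\leq\|\Delta u\|_2$. Therefore,
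\[
\|\Delta u\|_2^2=\int\langle\dd|\varphi|^2,\dd u\rangle=-2q\int\langle S,\nabla^2u\rangle\leq2q\,\|S\|_2\,\|\Delta u\|_2,
\]
which proves the third estimate.
\end{proof}

Products of harmonic forms need not be harmonic, but they are now close enough to being coclosed that \eqref{eq:gap} prevents them from being exact.

\begin{lemma}\label{lem:nonexact}
Let $\chi=\sum_{i=1}^kc_i\,\varphi_i\wedge\psi_i$ be a form of degree at most $p$, where $|c_i|\leq1$, and $\varphi_i,\psi_i$ are harmonic forms of positive even degrees and unit $L^2$ norm. If $\|\chi\|_2\geq\gamma>0$ and $\eta$ is small in terms of $\delta$, $p$, $k$, and $\gamma$, then $\chi$ is not exact.
\end{lemma}

\begin{proof}
Let $\varphi=\varphi_i$ and $\psi=\psi_i$, and set $u=|\varphi|^2+|\psi|^2$ and $v=|\nabla\varphi|^2+|\nabla\psi|^2$. By \eqref{eq:H}, we have $\frac12\Delta u\leq au-v$. Integrating this inequality against $1$ and against $u$ gives $\int v\lesssim1$ and $\int uv\leq a\int u^2\lesssim1$. Since $\varphi$ and $\psi$ are coclosed and have even degree, in an orthonormal frame $\{v_j\}$ we have
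\[
\dd^*(\varphi\wedge\psi)=-\sum_j\big(\iota_{v_j}\varphi\wedge\nabla_{v_j}\psi+\nabla_{v_j}\varphi\wedge\iota_{v_j}\psi\big).
\]
Thus, $|\dd^*(\varphi\wedge\psi)|\lesssim N(\varphi)|\nabla\psi|+N(\psi)|\nabla\varphi|$. By Lemma~\ref{lem:harmonic} and H\"older's inequality,
\[
\|\dd^*\chi\|_2\lesssim k\quad\text{and}\quad\|\dd^*\chi\|_{4/3}\leq k\,o(1).
\]

Let $\chi'=e^{-\Delta}\chi$. As $\chi$ is closed, Jensen's inequality for its spectral measure gives
\[
\|\chi'\|_2\geq\|\chi\|_2\exp\big(-\|\dd^*\chi\|_2^2/\|\chi\|_2^2\big),
\]
which is bounded below by a positive constant depending only on $\delta$, $p$, $k$, and $\gamma$. On the other hand, $\|\dd^*\chi'\|_2=\|e^{-\Delta}\dd^*\chi\|_2\leq k\,o(1)$ by \eqref{eq:hyper}. Now, $\dd^*$ maps exact eigenforms of even degree injectively to eigenforms of odd degree with the same eigenvalue. If $\chi$ were exact, then so would be $\chi'$, and \eqref{eq:gap} would give $\|\dd^*\chi'\|_2^2\geq\frac12\|\chi'\|_2^2$. This is a contradiction for small $\eta$.
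\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, we may assume that $q$ and $q'$ are even and positive. Up to scalars, $x$ and $y$ are represented by harmonic forms $\varphi$ and $\psi$ of unit $L^2$ norm. By Lemma~\ref{lem:nonexact}, it suffices to bound $\|\Alt(\varphi\otimes\psi)\|_2$ from below, where $\Alt$ now acts on all $q+q'$ slots.

Let $\rho_j(\varphi)$ be the endomorphism of $T_\C^{\otimes j}$ obtained from $\varphi\otimes\overline\varphi$ by contracting $q-j$ slots of $\varphi$ with the corresponding slots of $\overline\varphi$. It is Hermitian and positive semidefinite, has trace $|\varphi|^2$, and has norm at most $N(\varphi)^2$ if $j$ is odd. Each double coset of $\mathfrak S_q\times\mathfrak S_{q'}$ in the symmetric group $\mathfrak S_{q+q'}$ contains a permutation $\tau_j$ that exchanges $j$ slots of $\varphi$ with $j$ slots of $\psi$, for some $0\leq j\leq\min\{q,q'\}$. It has sign $(-1)^j$, and $\langle\varphi\otimes\psi,\tau_j(\varphi\otimes\psi)\rangle=\tr\big(\rho_j(\varphi)\rho_j(\psi)\big)\geq0$. If $m_j$ is the proportion of permutations in the double coset of $\tau_j$, then
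\[
|\Alt(\varphi\otimes\psi)|^2=\sum_j(-1)^jm_j\tr\big(\rho_j(\varphi)\rho_j(\psi)\big)\geq m_0\,|\varphi|^2|\psi|^2-N(\varphi)^2|\psi|^2.
\]
Since $m_0\geq2^{-p}$, Lemma~\ref{lem:harmonic} yields $\|\Alt(\varphi\otimes\psi)\|_2^2\geq2^{-p}-o(1)$, as desired.
\end{proof}

\section{Even Betti numbers}\label{sec:betti}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Condition \eqref{eq:eps} holds with $\varepsilon=\kappa/n$. Thus, for any given $\eta$, the preceding results apply once $n$ is large in terms of $\delta$, $\kappa$, and $\eta$. In particular, so do Theorems~\ref{thm:A} and \ref{thm:B}. In each of the finitely many remaining dimensions, Betti numbers are bounded by the theorems of Myers and Gromov \cite{Gromov}. Hence, for (i), we may assume that $n$ is large and that $2\leq q\leq p$ is even.

Let $\varphi_1,\dots,\varphi_\beta$ be an $L^2$-orthonormal basis of real harmonic $q$-forms, and set $G_{ij}=\langle\varphi_i,\varphi_j\rangle$. Applying Lemma~\ref{lem:harmonic} to $\varphi_i$ and $(\varphi_i\pm\varphi_j)/\sqrt2$, we find
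\begin{equation}\label{eq:Gram}
\|G_{ij}-\delta_{ij}\|_2\leq\theta_n,
\end{equation}
where $\delta_{ij}$ is the Kronecker symbol, and $\theta_n=\theta_n(\delta,\kappa,p)$ tends to zero as $n\to\infty$. Since $\int G_{ij}=\delta_{ij}$, it follows that $\int|G|^2\leq\beta+\beta^2\theta_n^2$.

Now fix $\eta$, in terms of $\delta$ and $p$ only, so that the left-hand side of \eqref{eq:main} is at most $\frac12$ for harmonic forms of unit $L^2$ norm. Since $\mu\leq\kappa\Lambda/n$, Lemma~\ref{lem:h} gives $r\leq r_0:=\kappa\Lambda^3/\eta^3$ at all points. Every word in the Dyson series of $W_e-W^0_e$ contains a factor $\zeta(R)$, so $|W_e-W^0_e|\leq\sqrt{r_0}\,e^{4\Lambda t}$ as an endomorphism of $T\otimes T$. Therefore, $D=\sum_{\pi\text{ perfect}}D_\pi$ has Hilbert--Schmidt norm $|D|\leq d$, for some $d=d(\delta,\kappa,p)$.

Let $X_0$ be uniformly distributed, and set $\Pi=\sum_i\varphi_i(X_0)\otimes\pt_t^{-1}\varphi_i(X_t)$. Then $|\Pi|^2=\langle G(X_0),G(X_t)\rangle$, so $\E|\Pi|^2\leq\int|G|^2$ by stationarity. By the choice of $\eta$,
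\[
\frac\beta2\leq\sum_i\int\big\langle\varphi_i,\E[D]\varphi_i\big\rangle\leq d\;\E|\Pi|\leq d\,\big(\beta+\beta^2\theta_n^2\big)^{\frac12}.
\]
If $n$ is so large that $8d^2\theta_n^2\leq1$, this yields $\beta\leq8d^2$, which proves (i).

It remains to show that $\pi_3(M)$ is finite for large $n$. The universal cover of $M$ is closed and satisfies the same hypotheses, so we may assume that $M$ is simply connected. By rational homotopy theory, the rank of the finitely generated group $\pi_3(M)$ is then $b_3(M)$ plus the dimension of the kernel of $\Sym^2H^2(M,\R)\to H^4(M,\R)$. We know that $b_3(M)=0$.

Up to scaling, a nonzero element of $\Sym^2H^2(M,\R)$ is represented by the tensor $\Psi=\sum_ic_i\,\varphi_i\otimes\varphi_i$, where $\sum c_i^2=1$ and $\varphi_1,\dots,\varphi_\beta$ is a suitable orthonormal basis of harmonic $2$-forms, with $\beta\leq b$. Of the $24$ permutations of four slots, the eight that preserve the matching $\{\{1,2\},\{3,4\}\}$ contribute $\frac13|\Psi|^2$ to $|\Alt\Psi|^2$. Each of the others contributes $\pm\frac1{24}\sum c_ic_j\tr(\varphi_i\varphi_j\varphi_i\varphi_j)$. Thus,
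\[
|\Alt\Psi|^2\geq\tfrac13\sum_{i,j}c_ic_j\,G_{ij}^2-\sum_{i,j}N(\varphi_i)^2|\varphi_j|^2.
\]
By \eqref{eq:Gram} and Lemma~\ref{lem:harmonic}, $\|\Alt\Psi\|_2^2\geq\frac14$ for large $n$. So $\sum c_i\,\varphi_i\wedge\varphi_i$ is not exact for large $n$, by Lemma~\ref{lem:nonexact}, and the above kernel is trivial.
\end{proof}

\section{Examples and obstructions}\label{sec:ex}

We return to the normalization \eqref{eq:pinch}. The eigenvalues of the curvature operators of projective spaces used below can be found in \cite{BK} or \cite[Sec.~7]{BG}.

\begin{example}\label{ex:products}
Let $M^n$ be a product of $\ell$ factors of the same dimension $n/\ell\geq2$, each a sphere or a complex or quaternionic projective space, scaled so that $\max\sec=1$. Then \eqref{eq:pinch} holds with $\delta=\frac1{8\ell}$. On each factor, the eigenvalues of $R$ that exceed $1$ have sum at most $n/\ell$. Thus, $-\Sigma(n,-R)\leq2n\leq\frac{16\ell}n\scal$, and all three theorems apply for large $n$. In low degrees, $H^*(M,\R)$ is a polynomial algebra with up to $\ell$ generators of degrees $2$ and $4$, so the even Betti numbers need not vanish. The products $S^m\times S^m$ with $m$ odd show that Theorem~\ref{thm:A} does not extend to the middle degree.
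\end{example}

\begin{example}\label{ex:indefinite}
Let $R_{\mathrm{FS}}$ be the curvature operator of $\C P^{n/2}$ with $1\leq\sec\leq4$, and let $\omega$ be the K\"ahler form. The algebraic curvature operator
\[
R_\delta=\tfrac{4\delta-1}3\operatorname{Id}+\tfrac{1-\delta}3R_{\mathrm{FS}}
\]
is $\delta$-pinched, and $-\Sigma(n,-R_\delta)\leq n\leq\frac2{\delta n}\scal$. Let $\alpha$ be a $1$-form, $q=2j+1$, and $\varphi=\omega^j\wedge\alpha$. Then $K(\operatorname{Id})\varphi=q(n-q)\varphi$. Moreover, $K(R_{\mathrm{FS}})\varphi=(n+2)\varphi$, because the image of $R_{\mathrm{FS}}$ annihilates $\omega$. Hence,
\[
K(R_\delta)\,\varphi=\tfrac13\big((4\delta-1)\,q(n-q)+(1-\delta)(n+2)\big)\,\varphi.
\]
If $\delta<\frac{q-1}{4q-1}$, this eigenvalue is negative and of order $n$ as $n\to\infty$. For every $\delta<\frac14$, this happens for all sufficiently large odd $q$.
\end{example}

\begin{corollary}\label{cor:maps}
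If $M$ satisfies the hypotheses of Theorems~\ref{thm:A} and \ref{thm:B}, then every continuous map from $M$ to a CW complex of dimension at most $p/2$ is trivial on real cohomology in positive degrees. In particular, $M$ is not homotopy equivalent to a product $N\times N'$ with $N$ a closed orientable manifold and $1\leq\dim N\leq p/2$.
\end{corollary}

\begin{proof}
Suppose that $0\neq x\in H^q(M,\R)$, $q>0$, is pulled back from a complex of dimension $k\leq p/2$. Let $j$ be the least integer with $jq>k$. Then $x^j=0$ and $jq\leq2k\leq p$, which contradicts Theorem~\ref{thm:B}.
\end{proof}

For instance, this excludes the Milnor hypersurfaces $H_{ij}$ with $1\leq i\leq p/4$ and $i\leq j$, which are projective bundles over $\C P^i$. If $p\geq8$, then Theorem~\ref{thm:B} also excludes Cheeger's \cite{Cheeger} nonnegatively curved connected sums of two complex or quaternionic projective spaces, since the generators of the two summands have zero product.

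\end{document}
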